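# A short proof of the existence of action minimizing fronts in FPU chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herrmann proved that a Fermi–Pasta–Ulam chain with a possibly non-convex potential has an action minimizing front when the jump conditions, a graph condition and some technical conditions hold. His proof decomposes a minimizing sequence into transition layers. We replace this analysis by one observation: if each strain profile is centred at a minimum point of its primitive, the limit automatically has the correct end states. The resulting existence proof takes about a page. It needs weaker hypotheses and gives minimizers without a priori constraints.

## 1. The problem and known results

### Fronts

Let $\phi\in C^1(\mathbb R)$ and consider the chain
$$\dot r_j=v_{j+1}-v_j,\qquad \dot v_j=\phi'(r_j)-\phi'(r_{j-1}).$$
A *front* is a solution $(r_j,v_j)=(R,V)(j-\sigma t)$ whose $C^1$ profile has distinct limits $(r_\pm,v_\pm)$ at $\pm\infty$. Thus
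$$\sigma R'(x)+V(x+1)-V(x)=0,\qquad \sigma V'(x)+\phi'(R(x))-\phi'(R(x-1))=0. \tag{1}$$
Write $[f]=f_+-f_-$ and $\langle f\rangle=\frac12(f_++f_-)$. The *jump conditions* are
$$\sigma[r]+[v]=0,\qquad \sigma[v]+[\phi'(r)]=0,\qquad \sigma[\tfrac12v^2+\phi(r)]+[\phi'(r)v]=0. \tag{2}$$

Put $J=[-\frac12,\frac12]$ and $Af(x)=\int_J f(x+s)\,ds$. The averaging operator $A$ is a symmetric contraction on $L^2(\mathbb R)$. It preserves integrals and limits at infinity, and $(Af)'=f(\cdot+\frac12)-f(\cdot-\frac12)$.

We recall the normalization of [HR, H]. Assume (2) and, as that normalization requires, $\sigma\ne0$. Then $a=[r]/2\neq0$. By the rule $[fg]=[f]\langle g\rangle+\langle f\rangle[g]$, the conditions (2) read
$$[v]=-2\sigma a,\qquad [\phi']=2\sigma^2a,\qquad [\phi]=2a\langle\phi'\rangle .$$
Define
$$\Phi(u)=\frac12+\frac{\phi(\langle r\rangle+au)-\langle\phi\rangle-a\langle\phi'\rangle u}{\sigma^2a^2},\qquad \Psi(u)=\tfrac12u^2-\Phi(u).$$
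Then $\Phi(\pm1)=\frac12$ and $\Phi'(\pm1)=\pm1$, that is,
$$\Psi(\pm1)=\Psi'(\pm1)=0. \tag{3}$$
The substitution $R(x)=\langle r\rangle+aU(x+\frac12)$, $V(x)=\langle v\rangle-\sigma aW(x)$ turns (1) into $U'=(AW)'$ and $W'=(A\Phi'(U))'$, with $U,W\to\pm1$ at $\pm\infty$. The limits fix the constants of integration. So $U=AW$, and fronts correspond exactly to solutions of
$$W=A\Phi'(AW),\qquad W(\pm\infty)=\pm1. \tag{4}$$
We call these solutions fronts too. Throughout, $\Psi\in C^1(\mathbb R)$ satisfies (3).

### Known results

Iooss [I] constructed fronts of small amplitude. Herrmann and Rademacher [HR] constructed monotone fronts of arbitrary amplitude for convex potentials. The most general existence theorem I know is that of Herrmann [H], which assumes:

- **(G)** $\Psi\ge0$ (the graph condition);
- **(X)** $\Psi''(\pm1)>0$, and $\Psi(u)>0$ for $u\neq\pm1$;
- **(M)** $\Psi$ is decreasing for $u\ll-1$ and increasing for $u\gg1$.

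His proof also uses the following condition (see the remark in Section 2):

- **(I)** $\Phi'$ maps $[-\Gamma,\Gamma]$ into itself, for some $\Gamma>1$.

With $S(x)=\operatorname{sgn}x$, his classes of profiles are
$$\mathcal H=S+L^2(\mathbb R),\qquad \mathcal C=\{W\in\mathcal H\cap W^{1,\infty}:\ \|W\|_\infty\le\Gamma,\ \|W'\|_\infty\le2\Gamma\}.$$
His action is $\mathcal L(W)=\mathcal N(W)+\int\Psi(AW)$, where for $W=S+Y$
$$\mathcal N(W)=\tfrac12\int\big(Y^2-(AY)^2\big)+\tfrac12\int\big(1-(AS)^2\big)+\int Y\,(S-A^2S). \tag{5}$$

His main theorem [H, Theorems 1 and 16] says that $\mathcal L$ attains its minimum on $\mathcal C$ and that every minimizer is a front. It also says that there is no front without (2), and no action minimizing front without (G).

The difficulty is that a sequence of bounded action may contain several transitions between $-1$ and $+1$ that drift apart. A limit of translates can then have the wrong end states. In [H, §§3.4–3.5] the transition layers are counted, merged by an iterative extraction of subsequences, and given signs. One layer is selected, and a truncation argument proves lower semicontinuity. I know of no later simplification of this proof.

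In related heteroclinic problems the same difficulty is handled by monotone rearrangement [AB], by constraints and surgery [So], or by an iterative selection of zeros [DIO, Lemma 1].

## 2. Results

For $W\in L^2_{\rm loc}(\mathbb R)$ we always write $U=AW$. Define
$$q_W=\tfrac12\big(A(W^2)-U^2\big),\qquad e_W=q_W+\Psi(U)=\tfrac12A(W^2)-\Phi(U),$$
$$N(W)=\int q_W,\qquad E(W)=\int e_W .$$
The number $2q_W(x)$ is the variance of $W$ on $x+J$. So under (G) the density $e_W$ is non-negative, and $E$ is a translation invariant functional with values in $[0,\infty]$. We minimize it over
$$\mathcal F=\{W\in L^2_{\rm loc}(\mathbb R):\ U(x)\to\pm1\text{ as }x\to\pm\infty\}.$$
Our hypothesis is
$$\Psi(u)>0\ \text{ for }u\ne\pm1,\qquad \int_{-\infty}^0\sqrt\Psi=\int_0^\infty\sqrt\Psi=\infty. \tag{P}$$
It follows from (X) and (M), which bound $\Psi$ away from zero for large $|u|$.

**Theorem A.** *Assume (P). Then $E$ attains a finite minimum on $\mathcal F$, and every minimizer is a front.*

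**Theorem B.** *Assume (P) and $\Psi''(\pm1)>0$.*

1. *We have $\mathcal H=\{W\in\mathcal F:E(W)<\infty\}$, and $E=\mathcal L$ on $\mathcal H$. Hence $\mathcal L$ attains its minimum on $\mathcal H$, and every minimizer is a front.*
2. *If (I) holds, then $\mathcal L$ also attains its minimum on $\mathcal C$, and every minimizer on $\mathcal C$ is a front.*

**Theorem C.** *Every front satisfies (2). If $\Psi(u_*)<0$ for some $u_*$, then $\mathcal L$ is unbounded below on $\mathcal H$, and also on $\mathcal C$ when $|u_*|\le\Gamma$.*

Theorems B and C contain Herrmann's theorem in full.

**What is new.** The main contribution is the proof in Section 3. Centring at a minimum of the primitive replaces the whole analysis of transition layers, and uses no rearrangement, surgery or iteration. The non-negative density $e_W$ reduces lower semicontinuity to Fatou's lemma.

The statements are also stronger. We minimize over all of $\mathcal H$, which [H, §3.3] describes as difficult and avoids. Theorem A does not need (I) or (M), and it allows sonic end states, where $\Psi''(\pm1)=0$. Theorem C and its proof are from [HR, H] and are included for completeness.

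**Remark.** Remark 6 of the arXiv version of [H] asserts that (M) implies (I). This fails for $\Psi(u)=(u^2-1)^2$, which satisfies (G), (X) and (M). Here $\Phi'(u)=5u-4u^3$. Since $\Phi'(\frac12)=2$, condition (I) would force $\Gamma\ge2$, and then $\Phi'(\Gamma)\le-11\Gamma$. So (I) is an additional hypothesis in that proof. Theorem B(1) gives action minimizing fronts under (G), (X) and (M) alone.

**Borrowed ideas.** Writing a convolution energy as an integral of squared differences is standard for nonlocal phase transitions [AB]. Lemma 2 is Modica's trick [Mo], and the integral condition in (P) is familiar from the ODE problem [So, MS]. The centring is a continuous analogue of starting a walk at its lowest partial sum, as in the cycle lemma [DM]. The use of (I) in Theorem B(2) follows [H]. No result from these papers is needed below.

## 3. Proof of Theorem A

**Lemma 1.** *Every $W\in L^2_{\rm loc}$ satisfies $\|W-U\|_2^2\le8N(W)$ and $\|U'\|_2^2\le48N(W)$.*

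*Proof.* Let $d(h)=\|W(\cdot+h)-W\|_2\in[0,\infty]$, an even function of $h$. The variance formula
$$q_W(x)=\tfrac14\int_J\int_J\big(W(x+s)-W(x+t)\big)^2\,ds\,dt$$
and Tonelli's theorem give
$$N(W)=\tfrac14\int_J\int_J d(s-t)^2\,ds\,dt=\tfrac12\int_0^1(1-h)\,d(h)^2\,dh .$$
By Jensen's inequality, $\|W-U\|_2^2\le2\int_0^{1/2}d(h)^2\,dh\le8N(W)$.

By the triangle inequality, $\|U'\|_2^2=d(1)^2\le2d(h)^2+2d(1-h)^2$. Averaging against the probability density $6h(1-h)$ on $[0,1]$ gives
$$\|U'\|_2^2\le24\int_0^1h(1-h)\,d(h)^2\,dh\le48N(W).\qquad\square$$

**Lemma 2.** *Assume (P). If $E(W)<\infty$, then the limits $U(-\infty)$ and $U(+\infty)$ exist and belong to $\{-1,1\}$.*

*Proof.* By (P), $G(u)=\int_0^u\sqrt\Psi$ is a homeomorphism of $\mathbb R$. The derivative $(G\circ U)'=\sqrt{\Psi(U)}\,U'$ is a product of two $L^2$ functions, so it is integrable. Hence $G\circ U$, and therefore $U$, has finite limits at $\pm\infty$. The limits of $U$ are zeros of $\Psi$ because $\Psi(U)$ is integrable. $\square$

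**Proposition 3.** *Assume (P). Let $W_n\in\mathcal F$ with $\sup_nE(W_n)<\infty$. After translations, a subsequence converges weakly in $L^2_{\rm loc}$ to some $W\in\mathcal F$, and along it $E(W)\le\liminf E(W_n)$.*

*Proof. Centring.* Since $U_n(\pm\infty)=\pm1$, a primitive of $U_n$ tends to $+\infty$ at both ends of the line. It therefore has a global minimum point. Translate $W_n$ so that this point is $0$. Then
$$U_n(0)=0\qquad\text{and}\qquad\int_0^xU_n(y)\,dy\ge0\quad\text{for all }x\in\mathbb R, \tag{6}$$
where the integral is oriented.

*Passing to the limit.* Lemma 1 and $U_n(0)=0$ give $|U_n(x)|\le C|x|^{1/2}$ and $\|W_n-U_n\|_2\le C$. Hence a subsequence of $(W_n)$ converges to some $W$ weakly in $L^2$ on every bounded interval. For each $x$ we get
$$U_n(x)\to U(x),\qquad A(W^2)(x)\le\liminf A(W_n^2)(x).$$
Thus $e_W\le\liminf e_{W_n}$ pointwise, and Fatou's lemma gives $E(W)\le\liminf E(W_n)<\infty$.

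*End states.* By (6) and dominated convergence, $\int_0^xU\ge0$ for all $x$. By Lemma 2 the limits $U(\pm\infty)$ exist and lie in $\{-1,1\}$. Since
$$U(\pm\infty)=\lim_{x\to\pm\infty}\frac1x\int_0^xU(y)\,dy,$$
we have $U(-\infty)\le0\le U(+\infty)$. So $U(\pm\infty)=\pm1$, that is, $W\in\mathcal F$. $\square$

*Proof of Theorem A.* We have $S\in\mathcal F$, and $E(S)<\infty$ because $e_S$ is continuous and vanishes outside $J$. Proposition 3, applied to a minimizing sequence, yields a minimizer.

Let $W$ be any minimizer and let $Z\in C_c^\infty(\mathbb R)$. Then $W+tZ\in\mathcal F$, and its density differs from $e_W$ only on a fixed compact set. Therefore
$$0=\frac{d}{dt}\Big|_{t=0}E(W+tZ)=\int\big(A(WZ)-\Phi'(U)\,AZ\big)=\int\big(W-A\Phi'(U)\big)Z .$$
So $W=A\Phi'(U)$ almost everywhere. The right side is $C^1$ and tends to $\Phi'(\pm1)=\pm1$ at $\pm\infty$. This is (4). $\square$

## 4. Proof of Theorem B

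The existence proof is now complete. This section restates it in terms of the functional and the classes used in [H].

**The identity $N=\mathcal N$ on $\mathcal H$.** For $W=S+Y$ with $Y\in L^2$ we have
$$q_W=q_Y+q_S+\big(A(SY)-AS\cdot AY\big).$$
The first two terms integrate to the first two terms of (5). The mixed term vanishes for $|x|>\frac12$, since $S$ is then constant on $x+J$. So it depends only on the values of $Y$ on $[-1,1]$, and so does $\int Y(S-A^2S)$. To compare the two we may thus assume that $Y$ has compact support. Then Fubini's theorem shows that the mixed term has integral $\int Y(S-A^2S)$.

**Part 1.** By (3) and $\Psi''(\pm1)>0$, the function $\Psi(u)$ is comparable to $(u\mp1)^2$ near $\pm1$. Hence, for $W\in\mathcal F$,
$$\int\Psi(U)<\infty\iff U-S\in L^2. \tag{7}$$
If $W\in\mathcal F$ and $E(W)<\infty$, then (7) and Lemma 1 give $W\in\mathcal H$.

Conversely, let $W=S+Y\in\mathcal H$. The function $U-S=AY+(AS-S)$ is in $L^2$. It tends to $0$ at infinity, because $|AY(x)|\le\|Y\|_{L^2(x+J)}$. So $W\in\mathcal F$, and $E(W)=\mathcal L(W)<\infty$ by the identity above and (7). The remaining claim is now Theorem A.

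**Part 2.** The set $\mathcal C$ is convex and translation invariant, and it contains $AS$. Apply Proposition 3 to a minimizing sequence in $\mathcal C$. The limit lies in $\mathcal H$ by Part 1, and it inherits the two bounds defining $\mathcal C$ by the Arzelà–Ascoli theorem. So it minimizes $\mathcal L$ on $\mathcal C$.

Let $W$ be any minimizer on $\mathcal C$, and put
$$T=A\Phi'(U)=A^2W-A\Psi'(U),\qquad Z=T-W.$$
Since $\Psi'$ is continuous, vanishes at $\pm1$ and is differentiable there,
$$|\Psi'(u)|\le C\min\big(|u-1|,|u+1|\big)\qquad\text{for }|u|\le\Gamma. \tag{8}$$
Thus $\Psi'(U)\in L^2$. As $A$ maps $\mathcal H$ into itself, $T\in\mathcal H$. By (I) we have $|\Phi'(U)|\le\Gamma$, so $|T|\le\Gamma$ and $|T'|\le2\Gamma$. Hence $T\in\mathcal C$, and $W+tZ\in\mathcal C$ for $0\le t\le1$. Minimality and (5) give
$$0\le\frac{d}{dt}\Big|_{t=0^+}\mathcal L(W+tZ)=\int(W-A^2W)Z+\int\Psi'(U)\,AZ=-\|Z\|_2^2 .$$
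Differentiation under the integral is allowed because (8) bounds the difference quotients of $\Psi(U+tAZ)$ by the integrable function $C(|U-S|+|AZ|)\,|AZ|$.

So $W=A\Phi'(U)$. Since $U(\pm\infty)=\pm1$, this gives (4). $\square$

## 5. Proof of Theorem C

**Jump conditions.** Let $(R,V)$ be a front and put $F(x)=\phi'(R(x-1))$. By (1), each of the pairs
$$(f,g)=(R,V),\qquad (V,F),\qquad \big(\tfrac12V^2+\phi(R),\,FV\big)$$
satisfies $\sigma f'(x)+g(x+1)-g(x)=0$. So $\sigma f(x)+\int_x^{x+1}g$ is constant. Comparing its limits at $\pm\infty$ gives $\sigma[f]+[g]=0$. These are the three conditions (2).

**Graph condition.** Suppose $\Psi(u_*)<0$. Let $W_n$ be the continuous function that equals $u_*$ for $|x|\le n$, equals $S$ for $|x|\ge n+1$, and is affine on the two remaining intervals. Then $W_n\in\mathcal H$, and $W_n\in\mathcal C$ if $|u_*|\le\Gamma$.

The density $e_{W_n}$ equals $\Psi(u_*)$ for $|x|\le n-\frac12$ and vanishes for $|x|\ge n+\frac32$. In between it is bounded uniformly in $n$. The identity $N=\mathcal N$ does not involve $\Psi$, so
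$$\mathcal L(W_n)=\int e_{W_n}=(2n-1)\Psi(u_*)+O(1)\longrightarrow-\infty.\qquad\square$$

## References

[AB] G. Alberti and G. Bellettini, *A nonlocal anisotropic model for phase transitions. Part I: the optimal profile problem*, Math. Ann. 310 (1998), 527–560.

[DIO] L. Döring, R. Ignat and F. Otto, *A reduced model for domain walls in soft ferromagnetic films at the cross-over from symmetric to asymmetric wall types*, J. Eur. Math. Soc. 16 (2014); arXiv:1309.2494.

[DM] A. Dvoretzky and Th. Motzkin, *A problem of arrangements*, Duke Math. J. 14 (1947), 305–313.

[H] M. Herrmann, *Action minimizing fronts in general FPU-type chains*, J. Nonlinear Sci. 21 (2011); arXiv:1002.0263. Numbering refers to the arXiv version.

[HR] M. Herrmann and J. D. M. Rademacher, *Heteroclinic travelling waves in convex FPU-type chains*, SIAM J. Math. Anal. 42 (2010); arXiv:0812.1712.

[I] G. Iooss, *Travelling waves in the Fermi–Pasta–Ulam lattice*, Nonlinearity 13 (2000), 849–866.

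[Mo] L. Modica, *The gradient theory of phase transitions and the minimal interface criterion*, Arch. Rational Mech. Anal. 98 (1987), 123–142.

[MS] A. Monteil and F. Santambrogio, *Metric methods for heteroclinic connections*, Math. Methods Appl. Sci. 41 (2018).

[So] C. Sourdis, *The heteroclinic connection problem for general double-well potentials*, arXiv:1311.2856.
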